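\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{Failure of Eventual Positivity for the Dirichlet-to-Neumann Semigroup on Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\repart}{Re}
\DeclareMathOperator{\impart}{Im}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
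\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lamD}{\lambda_1^{\mathrm D}}

\begin{document}
\maketitle

\begin{abstract}
  On the disk, the Dirichlet-to-Neumann semigroup associated with $\Delta+\lambda$ is eventually positive for certain arbitrarily large $\lambda$. Daners, Gl\"uck and Kennedy asked whether general bounded domains behave in the same way. We show that they do not. In every dimension $n\geq2$ there is a non-empty open set of smooth bounded domains on which the semigroup is eventually positive if and only if $\lambda$ lies below the first Dirichlet eigenvalue. On these domains every Dirichlet, Neumann or Robin eigenfunction other than the first changes sign on the boundary. Moreover, every centrally symmetric convex body is a limit of smooth strictly convex domains on which eventual positivity fails for all large $\lambda$. The obstruction is an inequality for measures on the boundary, formulated in terms of the billiard trajectories that leave the boundary at a right angle.
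\end{abstract}

\section{Introduction and main results}
\label{sec:introduction}
This paper concerns the sign of solutions to the Helmholtz equation with a dynamic boundary condition. We fix $n\geq2$ and put $d:=n-1$. A \emph{smooth domain} is a bounded connected open set $\Omega\subseteq\bbR^n$ with boundary of class $C^\infty$. It is \emph{strictly convex} if it is convex and all principal curvatures are positive. With $\nu$ the outer unit normal and $\lambda\in\bbR$, the problem is
\begin{equation}
  \label{eq:dynamic}
  \begin{aligned}
    \Delta u+\lambda u           & =0 &  & \text{in }\Omega\times(0,\infty),         \\
    \partial_t u+\partial_\nu u  & =0 &  & \text{on }\partial\Omega\times(0,\infty), \\
    u(\cdot\,,0)                 & =g &  & \text{on }\partial\Omega.
  \end{aligned}
\end{equation}
The \emph{Dirichlet-to-Neumann operator} $D_\lambda$ maps the trace of a solution of $\Delta u+\lambda u=0$ to its normal derivative. Whenever we write $D_\lambda$ we assume that $\lambda$ is not a Dirichlet eigenvalue of $-\Delta$. Then $D_\lambda$ is self-adjoint on $L^2(\partial\Omega)$, is bounded below and has compact resolvent \cite{AM}, and the boundary values of the solution of \eqref{eq:dynamic} are $e^{-tD_\lambda}g$.

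Let $\sigma_1(\lambda)$ be the smallest eigenvalue of $D_\lambda$. Following \cite{DGK1,DGK2}, we say that the semigroup $(e^{-tD_\lambda})_{t\geq0}$ is \emph{positive}, \emph{eventually positive} or \emph{asymptotically positive} if for each $0\leq g\in L^2(\partial\Omega)$ the negative part of $e^{t\sigma_1(\lambda)}e^{-tD_\lambda}g$ vanishes for all $t$, vanishes for all large $t$, or tends to zero in $L^2(\partial\Omega)$, respectively. Each property implies the next.

Arendt and Mazzeo \cite{AM} proved that the semigroup is positive if $\lambda$ is smaller than the first Dirichlet eigenvalue $\lamD$. Daners \cite{Da} found that on the disk positivity returns just below every simple Dirichlet eigenvalue, and that for some other $\lambda>\lamD$ the semigroup is eventually positive but not positive. This example was a starting point of the general theory in \cite{DGK1,DGK2}. That theory reduces the matter to the sign of the first eigenfunction of $D_\lambda$ (see also \cite[Section~4]{DG}), but it does not determine this sign. Daners, Gl\"uck and Kennedy \cite{DGK3} showed that positivity also recurs for arbitrarily large $\lambda$ on every connected quantum graph whose edge lengths are rationally independent or commensurable. In their introduction they pose the question of whether the eventual positivity seen on the disk is shared by general bounded domains in $\bbR^n$. The only negative result that we know of is due to BenAmor \cite[Section~6.4]{BA}. He showed that on the square positivity fails near all higher Dirichlet eigenvalues, and attributed the difference to the lack of boundary regularity.

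The question is tied to the Robin problem
\begin{equation}
  \label{eq:robin}
  -\Delta u=\lambda u\quad\text{in }\Omega,\qquad
  \partial_\nu u+\alpha u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\alpha\in[0,\infty]$, and $\alpha=\infty$ stands for the Dirichlet condition. We denote its eigenvalues by $\lambda_1(\Omega,\alpha)<\lambda_2(\Omega,\alpha)\leq\dots$ and take eigenfunctions to be real. An eigenfunction is \emph{higher} if its eigenvalue is not $\lambda_1(\Omega,\alpha)$. It \emph{changes sign on the boundary} if its trace, or its normal derivative when $\alpha=\infty$, takes both positive and negative values.

Hoffmann-Ostenhof \cite{HO} proved that on a rectangle no higher Neumann eigenfunction is strictly positive on the boundary. He asked for further domains with this property and expected them to be very special. Nigam, Siudeja and Young \cite{NSY} added the equilateral triangle and boxes, again using explicit eigenfunctions. Without explicit formulae, sign changes along a curve have been obtained for a density one subsequence of eigenfunctions under ergodicity assumptions \cite{JZ}, and for the full sequence assuming quantum unique ergodicity \cite{JJ}. Statements about almost all eigenfunctions cannot decide our question. Already on the disk, the eigenfunctions responsible for positivity are the radial ones, and they have density zero.

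Our main result answers the question from \cite{DGK3} in the negative. The condition of Arendt and Mazzeo can be necessary even for asymptotic positivity, and this situation is stable under perturbation of the domain.

\begin{theorem}
  \label{thm:main}
  For every $n\geq2$ there is a non-empty set $\mathcal U$ of smooth domains in $\bbR^n$, open in the $C^\infty$-topology, such that each $\Omega\in\mathcal U$ has the following properties.
  \begin{enumerate}
  \item Positivity, eventual positivity and asymptotic positivity of $(e^{-tD_\lambda})_{t\geq0}$ are each equivalent to $\lambda<\lamD$.
  \item For every $\alpha\in[0,\infty]$, every higher eigenfunction of \eqref{eq:robin} changes sign on the boundary.
  \end{enumerate}
\end{theorem}

The domains we construct for Theorem~\ref{thm:main} have finitely many small holes. The holes are only needed for a bounded range of $\lambda$. For large $\lambda$ the phenomenon occurs on many convex domains.

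\begin{theorem}
  \label{thm:convex}
  Let $K\subseteq\bbR^n$ be a centrally symmetric convex body. Every Hausdorff neighbourhood of $K$ contains a non-empty set of smooth strictly convex domains, open in the $C^2$-topology, on each of which the following holds for some $\hat\lambda\in\bbR$.
  \begin{enumerate}
  \item If $\lambda>\hat\lambda$, then $(e^{-tD_\lambda})_{t\geq0}$ is not asymptotically positive.
  \item For every $\alpha\in[0,\infty]$, every eigenfunction of \eqref{eq:robin} with $\lambda>\hat\lambda$ changes sign on the boundary.
  \end{enumerate}
\end{theorem}

Behind both theorems is a geometric obstruction, for which we need some notation.

\begin{definition}[Admissible measure]
  \label{def:admissible}
  Let $\Omega$ be a smooth strictly convex domain and $\Gamma:=\partial\Omega$. For $x\in\Gamma$ follow the billiard trajectory that leaves $x$ along the inner normal. Let $T_jx\in\Gamma$ be its $j$-th point of impact, let $\theta_j(x)\in[0,\pi/2)$ be the angle it makes there with the normal, and put
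  \[
    J_j(x):=\lvert\det DT_j(x)\rvert\cos\theta_j(x).
  \]
  A \emph{branch} is a pair $(j,A)$, where $j\geq1$ and $A\subseteq\Gamma$ is a compact set on which $T_j$ is injective and $J_j>0$. A finite positive Borel measure $m$ on $\Gamma$ is \emph{admissible} if
  \begin{equation}
    \label{eq:admissible}
    m(T_jA)\geq\int_AJ_j^{1/2}\,dm
  \end{equation}
  for every branch $(j,A)$.
\end{definition}

\begin{theorem}
  \label{thm:criterion}
  Let $\Omega$ be a smooth strictly convex domain. If $(e^{-tD_\lambda})_{t\geq0}$ is asymptotically positive for arbitrarily large $\lambda$, then $\partial\Omega$ carries an admissible probability measure.
\end{theorem}

The reason is as follows. A wave sent out from $A$ along the normals does not oscillate on $A$, and it reaches $T_jA$ with amplitude $J_j^{-1/2}$. Testing an eigenfunction with non-negative boundary values against this wave leads to \eqref{eq:admissible}. The inequality resembles the transformation rule of a conformal density \cite{Su}, and its strength comes from the exponent $1/2$. For instance, two branches with $J_j=1/3$ that map $A$ to disjoint subsets of $A$ would give $m(A)\geq(2/\sqrt3)\,m(A)$, and so $m(A)=0$.

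\begin{remarks}
  (a) Since the sets of domains in Theorems~\ref{thm:main} and~\ref{thm:convex} are open, they contain domains with real analytic boundary.

  (b) For $\alpha=0$, Theorem~\ref{thm:main}(ii) shows that the property considered in \cite{HO,NSY} holds on an open set of smooth domains. For $\alpha=\infty$, Theorem~\ref{thm:convex}(ii) gives convex domains on which the nodal set of every eigenfunction with large eigenvalue reaches the boundary.

  (c) The outer boundary in Theorem~\ref{thm:main} can be taken strictly convex and $C^1$-close to a sphere, and the holes can be taken arbitrarily small. We do not know whether Theorem~\ref{thm:main} holds without holes, nor whether the symmetry of $K$ is needed in Theorem~\ref{thm:convex}.
\end{remarks}

Section~\ref{sec:examples} contains three examples. In Section~\ref{sec:dtn} we pass from the semigroup to Robin eigenfunctions. Section~\ref{sec:billiard} is purely geometric and produces domains without admissible measures. Section~\ref{sec:limits} deals with limits of eigenfunctions, at high and at bounded frequencies, and the three theorems are proved in Section~\ref{sec:positivity}. The test functions are built from Gaussian beams in Appendix~\ref{sec:beams}.

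\section{Examples}
\label{sec:examples}
The examples in this section are not needed for the proofs. They show what a construction has to overcome.

\begin{example}
  On the unit ball $T_jx=(-1)^jx$ and $J_j=1$. Hence a measure is admissible if and only if it is even. Surface measure corresponds to the radial eigenfunctions.
\end{example}

\begin{example}
  \label{ex:symmetric}
  Let $\Omega=-\Omega$ be smooth and strictly convex, and let $p$ be a boundary point closest to the origin. The normal trajectory from $p$ bounces between $p$ and $-p$. Formula \eqref{eq:chebyshev} below gives $J_j(\pm p)\leq1$ for all $j$, so $\delta_p+\delta_{-p}$ is admissible. The approximating domains that we construct for Theorem~\ref{thm:convex} will therefore not be centrally symmetric themselves.
\end{example}

\begin{example}
  If corners are allowed, separation of variables gives a quick counterexample, in the spirit of \cite{BA}. Let $\Omega$ be a box, let $\lambda>\lamD$, and suppose that the semigroup is asymptotically positive. As in Lemma~\ref{lem:reduction} below, $\alpha:=-\sigma_1(\lambda)\geq0$ and the orthogonal projection $Q$ onto $\ker(D_\lambda+\alpha)$ is positive. If $Qg=g$, then $|g|\leq Q|g|$, and comparing norms gives $Q|g|=|g|$. The range of $Q$ is spanned by traces of products of one-dimensional Robin eigenfunctions, so its elements are analytic on each face. But in each such product some factor has a simple zero, and then $|g|$ is not analytic on every face. This contradiction depends on the exact product structure and gives no information on any smooth domain.
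\end{example}

\section{The Dirichlet-to-Neumann operator and Robin eigenfunctions}
\label{sec:dtn}
In this section $\Omega$ is any smooth domain. We need estimates that are uniform in $\alpha\in[0,\infty]$, so we begin by normalising the boundary condition.

\subsection{Boundary functions}
Given $k>0$ and $\alpha\in[0,\infty]$, write $\alpha=k\cot\vartheta$ with $\vartheta\in[0,\pi/2]$ and set
\[
  \cB v:=(\cos\vartheta)\,v+k^{-1}(\sin\vartheta)\,\partial_\nu v\quad\text{on }\partial\Omega.
\]
Let $u$ solve \eqref{eq:robin} with $\lambda=k^2$. We call $k$ its \emph{frequency}. Since $\cB u=0$, there is a unique $f\in C^\infty(\partial\Omega)$, the \emph{boundary function} of $u$, such that $u=k^{-1}(\sin\vartheta)f$ and $\partial_\nu u=-(\cos\vartheta)f$ on $\partial\Omega$. Green's formula becomes
\begin{equation}
  \label{eq:green}
  \int_{\partial\Omega}f\,\cB v\,dS=\int_\Omega u\,(\Delta+k^2)v\,dx
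  \qquad\text{for all }v\in C^\infty(\overline\Omega).
\end{equation}

Let $E_k(x)=k^{n-2}E(k|x|)$ be the real fundamental solution of $-(\Delta+k^2)$, where $E(r)$ is a negative multiple of $r^{1-n/2}Y_{n/2-1}(r)$ and $Y_{n/2-1}$ is the Bessel function of the second kind. We have $E(r)\to\infty$ and $E'(r)\to-\infty$ as $r\to0$, and
\begin{equation}
  \label{eq:representation}
  u(p)=-\int_{\partial\Omega}f\,\cB E_k(\cdot-p)\,dS\qquad\text{for all }p\in\Omega.
\end{equation}
In particular $f\neq0$ if $u\neq0$. Both $E_1$ and $\nabla E_1$ are locally integrable and bounded at infinity. Integrating \eqref{eq:representation} therefore gives
\begin{equation}
  \label{eq:L1}
  \|u\|_{L^1(\Omega)}\leq Ck^{n-2}\|f\|_{L^1(\partial\Omega)}\qquad\text{if }k\geq k_0>0,
\end{equation}
where $C$ depends only on $n$, $k_0$ and a bound for the diameter of $\Omega$.

\subsection{Exceptional eigenfunctions}
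\begin{definition}
  An \emph{exceptional eigenfunction} of $\Omega$ is a higher eigenfunction of \eqref{eq:robin}, for some $\alpha\in[0,\infty]$, whose boundary function satisfies $f\geq0$ and $\int_{\partial\Omega}f\,dS=1$.
\end{definition}

Up to a constant factor, these are exactly the higher eigenfunctions that do not change sign on the boundary. The next lemma combines standard observations from \cite{AM,DGK2,Fr}.

\begin{lemma}
  \label{lem:reduction}
  If $\lambda>\lamD$ and $(e^{-tD_\lambda})_{t\geq0}$ is asymptotically positive, then $\Omega$ has an exceptional eigenfunction with eigenvalue $\lambda$.
\end{lemma}
\begin{proof}
  The trace $g$ of $w(x)=e^{i\sqrt\lambda x_1}$ satisfies $(D_\lambda g,g)=\int_\Omega(|\nabla w|^2-\lambda|w|^2)\,dx=0$. Hence $\alpha:=-\sigma_1(\lambda)\geq0$. As $t\to\infty$, the operators $e^{-t(D_\lambda+\alpha)}$ converge to the orthogonal projection onto $\ker(D_\lambda+\alpha)$. By assumption this non-zero projection is positive, so its range contains a non-zero non-negative function. The solution of $\Delta u+\lambda u=0$ with that trace solves \eqref{eq:robin}. It is a higher eigenfunction because $\lambda_1(\Omega,\alpha)\leq\lamD<\lambda$.
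\end{proof}

\section{Domains without admissible measures}
\label{sec:billiard}
All domains in this section are smooth and strictly convex. We identify the boundaries of nearby domains by radial projection from an interior point. The trajectories in Definition~\ref{def:admissible} meet the boundary transversally. Hence each $T_j$ is smooth, and $C^2$-convergence of domains implies $C^1$-convergence of $T_j$.

\subsection{Draining domains}
We call $m$ \emph{admissible over} an open set $W$ if \eqref{eq:admissible} holds for all branches with $T_jA\subseteq W$. By inner regularity, it then also holds for Borel sets $A$ on which $T_j$ is injective and $J_j>0$, provided that $T_jA\subseteq W$.

\begin{lemma}
  \label{lem:closed}
  Suppose that $T_j^\ell\to T_j$ in $C^1$ and $J_j^\ell\to J_j$ uniformly as $\ell\to\infty$, for each $j$. If $m_\ell$ is admissible over $W$ with respect to $T_j^\ell,J_j^\ell$ and $m_\ell\to m$ weakly, then $m$ is admissible over $W$.
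\end{lemma}
\begin{proof}
  Let $(j,A)$ be a branch and let $W'$ be open with $T_jA\subseteq W'\subseteq W$. By the inverse function theorem, $A$ has a compact neighbourhood $A'$ such that $(j,A')$ is a branch with image in $W'$, both for $T_j$ and for $T_j^\ell$ with $\ell$ large. Thus
  \begin{equation}
    \label{eq:portmanteau}
    \int_AJ_j^{1/2}\,dm\leq\liminf_{\ell\to\infty}\int_{A'}J_j^{1/2}\,dm_\ell
    \leq\limsup_{\ell\to\infty}m_\ell(W')\leq m(\overline{W'}).
  \end{equation}
  Now let $W'$ shrink to $T_jA$.
\end{proof}

Our domains will have a small region $X$ that cannot hold any mass, while the dynamics forces all mass towards $X$. We write $X^\circ$ for the interior of $X$ in $\Gamma$.

\begin{definition}
  The domain $\Omega$ is \emph{draining} if there are a compact set $X\subseteq\Gamma$ and a continuous function $V\colon\Gamma\to\bbR$ with the following properties.
  \begin{enumerate}[label={\normalfont(D\arabic*)}]
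  \item\label{D1} No non-zero measure supported in $X$ is admissible over $X^\circ$.
  \item\label{D2} For each $x\in\Gamma\setminus X^\circ$, at least one of the following holds:
    \begin{enumerate}[label={\normalfont(\alph*)}]
    \item $T_1x\in X^\circ\cup\{V<V(x)\}$;
    \item there is a branch $(j,A)$ with $x\in A^\circ$, $J_j>1$ on $A$, and $T_jA\subseteq A^\circ\cup\{V<V(x)\}$.
    \end{enumerate}
  \end{enumerate}
  If in addition $J_1>0$ on $\Gamma\setminus X^\circ$, then $\Omega$ is \emph{regularly draining}.
\end{definition}

\begin{lemma}
  \label{lem:draining}
  The draining domains form an open set in the $C^2$-topology. A regularly draining domain has no non-zero admissible measure.
\end{lemma}
\begin{proof}
  Keep $X$ and $V$ fixed. Condition \ref{D1} is open by Lemma~\ref{lem:closed} and the weak compactness of the probability measures on $X$. Each alternative in \ref{D2} persists under small changes of both $x$ and the domain. As $\Gamma\setminus X^\circ$ is compact, \ref{D2} is open as well.

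  Let $m\neq0$ be admissible on a regularly draining domain. Its restriction to $X$ is admissible over $X^\circ$, so $m(X)=0$. Let $x$ minimise $V$ on $\supp m$. Then $x\notin X^\circ$, and the open set $X^\circ\cup\{V<V(x)\}$ is null. In case (a), a small compact neighbourhood $A$ of $x$ gives a branch $(1,A)$ with $m(T_1A)=0$. In case (b) we get $\int_AJ_j^{1/2}\,dm\leq m(A)$. Either way $m(A)=0$, contradicting $x\in\supp m$.
\end{proof}

\subsection{The billiard near a double normal}
\begin{lemma}
  \label{lem:paraxial}
  Consider domains, depending on a small $\delta>0$, whose boundaries near $\pm e_n$ are the two caps
  \[
    y\mapsto\bigl(\delta y,\pm(1-\delta^2\Phi_\pm^\delta(y))\bigr),
  \]
  where $\Phi^\delta_\pm\to\Phi_\pm$ in $C^\infty_{\mathrm{loc}}(\bbR^d)$ as $\delta\to0$. Put $G_\pm(y):=y-2\nabla\Phi_\pm(y)$. In the coordinate $y$, the map $T_j$ converges in $C^1_{\mathrm{loc}}$ to the map $y_0\mapsto y_j$ given by
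  \begin{equation}
    \label{eq:recurrence}
    y_1=G_\pm(y_0),\qquad y_{q+1}=2G_\pm(y_q)-y_{q-1}\quad(q\geq1).
  \end{equation}
  Here the points alternate between the caps, and the sign is that of the cap containing the argument. Moreover, $J_j$ converges locally uniformly to $\lvert\det(\partial y_j/\partial y_0)\rvert$.
\end{lemma}
\begin{proof}
  The distance between the point $y$ of the upper cap and the point $y'$ of the lower cap is
  \[
    2+\delta^2\Bigl(\tfrac14|y-y'|^2-\Phi_+(y)-\Phi_-(y')+o(1)\Bigr),
  \]
  with $o(1)$ in $C^\infty_{\mathrm{loc}}$. A polygonal path starts along the normal and obeys the law of reflection if and only if its length is stationary with respect to all vertices but the last. After division by $\delta^2$ these equations converge to a system equivalent to \eqref{eq:recurrence}, and the implicit function theorem applies. The angles $\theta_j$ tend to zero.
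\end{proof}

We first apply the lemma to a fixed domain $\Omega=-\Omega$. Let $p$ be a critical point of $|x|^2$ on $\Gamma$, let $\rho=|p|$, and let $\kappa_1,\dots,\kappa_d$ be the principal curvatures at $p$. In tangential coordinates $\xi$ along the principal directions,
\begin{equation}
  \label{eq:morse}
  |x|^2=\rho^2+\sum_{i=1}^d(1-\rho\kappa_i)\xi_i^2+O(|\xi|^3).
\end{equation}
After a dilation that makes $\rho=1$, both maps $G_\pm$ are linear and diagonal, with entries $g_i:=1-2\rho\kappa_i<1$. Then \eqref{eq:recurrence} is the recurrence for the Chebyshev polynomials $C_j$, defined by $C_j(\cos\beta)=\cos j\beta$. Hence
\begin{equation}
  \label{eq:chebyshev}
  DT_j(p)=\diag\bigl(C_j(g_1),\dots,C_j(g_d)\bigr).
\end{equation}

\subsection{A pair of caps that holds no mass}
By Example~\ref{ex:symmetric} we have to destroy the stability of the shortest double normal. We do so by flattening one of its ends, much as in the truncated disk of Bunimovich \cite{Bu}.

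Start with the continuous function on $\bbR$ that equals $r/2$ for $r\leq11/10$, equals $-r/2$ for $r\geq7/5$, and is affine in between. Let $G$ be its convolution with an even mollifier that is positive precisely on $(-1/20,1/20)$. On $[0,\infty)$ the function $G$ has these properties:
\begin{itemize}
\item $G(r)=r/2$ for $r\leq1$, and $G(r)=-r/2$ for $r\geq3/2$;
\item $|G(r)|\leq r/2$ and $G'(r)\leq1/2$;
\item $G'$ has exactly one zero $r_1$, and $G$ has exactly one positive zero $r_2$;
\item $1<r_1<6/5<r_2<3/2$ and $G'(r_2)=-25/6$.
\end{itemize}
Define
\begin{equation}
  \label{eq:model}
  \chi(y):=\frac12\int_{|y|}^\infty\Bigl(G(r)+\frac r2\Bigr)dr,\qquad
  \Phi_-(y):=\frac38|y|^2,\qquad\Phi_+:=\Phi_-+\chi.
\end{equation}
Then $\chi$ is smooth and supported in $\{|y|\leq3/2\}$, and
\[
  G_-(y)=-\frac y2,\qquad G_+(y)=G(|y|)\frac y{|y|}.
\]
The eigenvalues of $D^2\Phi_+$ are $(1-G'(r))/2$ in the radial direction and $(1-G(r)/r)/2$ in the others, where $r=|y|$. They are at least $1/4$.

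\begin{lemma}
  \label{lem:model}
  Let $X$ be the disjoint union of the sets $\{|y|\leq2\}$ in the two caps, and let $T_j$ and $J_j$ be the limits in Lemma~\ref{lem:paraxial} for the functions \eqref{eq:model}. If a finite measure $m$ on $X$ is admissible over $X^\circ$, then $m=0$.
\end{lemma}
\begin{proof}
  Near the centre of either cap $T_2y=-3y/2$. Hence $m$ has no atom at the centres.

  Let $\mu_\pm$ be the measure on $(0,2]$ obtained by restricting $|y|^{-d/2}m$ to the cap $\pm$ and taking the image under $y\mapsto|y|$. A map of the form $y\mapsto w(r)y/r$ has Jacobian $|w'|\,|w/r|^{d-1}$ in absolute value, and
  \[
    |w|^{-d/2}\bigl(|w'|\,|w/r|^{d-1}\bigr)^{1/2}=|rw'/w|^{1/2}\,r^{-d/2}.
  \]
  For $T_1$ on the lower cap $w=-r/2$, for $T_1$ on the upper cap $w=G$, and for $T_2$ on the upper cap $w=-(r+G)$. With $\omega:=|rG'/G|$, admissibility therefore gives, for Borel sets $A$,
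  \begin{align}
    \mu_+(\tfrac12A) & \geq\mu_-(A)                   &  & \text{if }A\subseteq(0,2],\label{eq:m1}                              \\
    \mu_-(|G|(A))    & \geq\int_A\omega^{1/2}\,d\mu_+ &  & \text{if $A$ lies in $(0,r_1)$, $(r_1,r_2)$ or $(r_2,2]$},\label{eq:m2} \\
    \mu_+(\tfrac32A) & \geq\mu_+(A)                   &  & \text{if }A\subseteq(0,1].\label{eq:m3}
  \end{align}
  All images here lie in $(0,2)$, as required. By \eqref{eq:m1} and \eqref{eq:m2} we also have $\mu_+(\frac14A)\geq\mu_+(A)$ if $A\subseteq(0,1]$.

  Let $I:=(1/6,1]$. Define a bijection $F\colon I\to I$ by $F(r):=3r/2$ for $r\leq2/3$ and $F(r):=r/4$ for $r>2/3$. We have shown that $\mu_+(FA)\geq\mu_+(A)$ for all Borel sets $A\subseteq I$. Passing to complements gives equality. In the variable $\log r$ modulo $\log6$, the map $F$ is the rotation by $\log(3/2)$. Since $\log(3/2)/\log6$ is irrational, there is $c\geq0$ such that
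  \[
    \mu_+=c\,\frac{dr}r\quad\text{on }I.
  \]
  By \eqref{eq:m3}, $\mu_+\geq c\,dr/r$ on $(1,3/2]$. Choose a non-degenerate compact interval $A\subseteq(1,r_1)$ so close to $r_1$ that $0<\omega<1$ on $A$. Then $\frac12G(A)\subseteq(1/4,3/10)\subseteq I$, and \eqref{eq:m1} and \eqref{eq:m2} give
  \[
    c\int_A\omega\,\frac{dr}r=\mu_+\bigl(\tfrac12G(A)\bigr)\geq c\int_A\omega^{1/2}\,\frac{dr}r.
  \]
  This forces $c=0$.

  Repeated use of \eqref{eq:m3} now shows that $\mu_+=0$ on $(0,1]$. Hence $\mu_-=0$ by \eqref{eq:m1}, and by \eqref{eq:m2} the measure $\mu_+$ is concentrated on $\{r_1,r_2\}$. On the sphere $|y|=r_1$ of the upper cap, $T_2$ is injective and $J_2>0$. Its image is the sphere of radius $r_1+G(r_1)\in(3/2,2)$, which is null. So $\mu_+(\{r_1\})=0$. Finally, $T_2$ maps the sphere $|y|=r_2$ bijectively onto itself with $J_2=|1+G'(r_2)|>1$. So $\mu_+(\{r_2\})=0$ as well.
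\end{proof}

\subsection{Construction of the domains}
\begin{proposition}
  \label{prop:construction}
  Every centrally symmetric convex body $K$ is a Hausdorff limit of draining domains. The unit ball is a $C^1$-limit of regularly draining domains.
\end{proposition}
\begin{proof}
  We may assume that $K=-K$ and, by approximation, that $K$ is smooth and strictly convex. Put $V(x):=|x|^2$.

  \emph{Step 1: non-degenerate critical points.} For $x\neq0$ the map $R\mapsto Rx$ from symmetric matrices to $\bbR^n$ is onto. By the transversality theorem, $x\mapsto Rx\cdot x$ is a Morse function on $\partial K$ for almost every $R$. After a linear map close to the identity, $V$ is therefore a Morse function on the boundary.

  \emph{Step 2: curvatures at the critical points.} Near a critical point $p$ with $|p|=\rho$ write the boundary as $\xi\mapsto(\xi,\rho-h(\xi))$, and let $S_0:=D^2h(0)$. If $p$ is a local minimum, then $0<\rho S_0<I$ by \eqref{eq:morse}, and we put $S_1:=\frac3{4\rho}I$. Otherwise we choose $S_1$ close to $S_0$ such that no eigenvalue of $I-2\rho S_1$ is the cosine of a rational multiple of $\pi$. In both cases every matrix $S$ on the segment from $S_0$ to $S_1$ is positive definite, and $I-\rho S$ is invertible.

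  Let $\zeta\colon\bbR\to[0,1]$ be smooth with $\zeta=1$ on $(-\infty,-2]$ and $\zeta=0$ on $[-1,\infty)$. For small $t>0$ replace $h$ by
  \[
    h(\xi)+\tfrac12\zeta(t\log|\xi|)\,(S_1-S_0)\xi\cdot\xi,
  \]
  and do the same at $-p$. The change is confined to $|\xi|\leq e^{-1/t}$. There the new function satisfies $D^2h=S(\xi)+O(t)$ and $\nabla_\xi V=2(I-\rho S(\xi))\xi+O(t|\xi|)$, with $S(\xi)$ on the segment. For small $t$ we obtain a strictly convex domain $\Omega_0=-\Omega_0$ on whose boundary $V$ has the same critical points as before, of the same types, and now $D^2h(0)=S_1$.

  \emph{Step 3: the set $X$.} Let $\pm p$ be a pair of local minima. To describe the change at this pair, rotate and dilate so that $p=e_n$. Then $h(\xi)=\frac38|\xi|^2+O(|\xi|^3)$. Add $\delta^2\chi(\xi/\delta)$ to $h$ at $p$, and leave the boundary near $-p$ unchanged. For small $\delta$ the curvatures remain positive, and Lemma~\ref{lem:paraxial} applies with the limits \eqref{eq:model}. If for arbitrarily small $\delta$ the two caps $\{|\xi|\leq2\delta\}$ carried a probability measure admissible over their interior, then a weak limit of the rescaled measures would contradict Lemmas~\ref{lem:closed} and~\ref{lem:model}. We make this change, with small $\delta$, at every pair of local minima. Call the resulting domain $\Omega$, and let $X$ be the union of all the caps. Then \ref{D1} holds.

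  \emph{Step 4: verification of \ref{D2}.} Let $x\in\Gamma\setminus X^\circ$. We may assume that $T_1x\notin X^\circ$. Then the chord from $x$ to $T_1x=x-L\nu(x)$ is also a normal chord of $\Omega_0$. By symmetry, $\Omega_0$ lies between its tangent planes at $x$ and $-x$, so $L\leq2x\cdot\nu(x)$. Hence
  \[
    V(T_1x)=V(x)-L\bigl(2x\cdot\nu(x)-L\bigr)\leq V(x).
  \]
  By strict convexity, equality forces $T_1x=-x$, and then $x$ is a critical point of $V$. Thus (a) holds unless $x$ is a critical point other than a local minimum.

  Let $x$ be such a point. Split the coordinates in \eqref{eq:morse} as $\xi=(\xi',\xi'')$, where $\xi'$ collects the directions with $g_i=\cos\beta_i\in(-1,1)$ and $\xi''$ those with $g_i<-1$. There is at least one direction of the second kind, and for it $|C_j(g_i)|\to\infty$ as $j\to\infty$. By Dirichlet's approximation theorem there are arbitrarily large even $j$ with $\lvert\cos j\beta_i\rvert\geq1/2$ for all directions of the first kind. By \eqref{eq:chebyshev} we can fix such a $j$ with $J_j(x)>1$. Step~2 ensures that $\lvert\cos j\beta_i\rvert<1$.

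  By \eqref{eq:morse} there is $M>0$ such that near $x$ the set $\{V\geq V(x)\}$ lies in the cone $\{|\xi''|\leq M|\xi'|\}$. Let $A:=\{|\xi'|\leq r,\ |\xi''|\leq Mr\}$. For small $r$ the pair $(j,A)$ is a branch, $J_j>1$ on $A$, and $|\xi'|<r$ on $T_jA$. Hence $T_jA\cap\{V\geq V(x)\}\subseteq A^\circ$, which is (b). If there are no directions of the first kind, the same argument applies with $\xi'=0$.

  \emph{Step 5: the ball.} If $K$ is the unit ball, then $\Gamma$ can be made arbitrarily $C^1$-close to the unit sphere. In particular all normal chords have length $L>3/2$. Outside $X^\circ$ the principal curvatures lie close to the interval $[3/4,1]$, so they exceed $2/3$. There $J_1=\prod_i|1-L\kappa_i|>0$.
\end{proof}

\section{Limit theorems for exceptional eigenfunctions}
\label{sec:limits}
From now on, convergence of domains means convergence of their boundaries in $C^\infty$. For a sequence $(u_\ell)$ of eigenfunctions, the objects from Section~\ref{sec:dtn} are denoted by $k_\ell$, $\alpha_\ell$, $\vartheta_\ell$, $\cB_\ell$ and $f_\ell$.

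\subsection{High frequencies}
Let $\Omega$ be smooth and strictly convex, and let $T_0$ be the identity. We call $p\in\Omega$ a \emph{regular point} if it is a regular value of all the maps
\begin{equation}
  \label{eq:chords}
  \Gamma\times(0,1)\to\Omega,\qquad(z,s)\mapsto(1-s)T_{q-1}z+sT_qz\qquad(q\geq1).
\end{equation}
By Sard's theorem the regular points are dense. The following proposition is proved in Appendix~\ref{sec:beams}. As before, $\partial\Omega'_\ell$ is identified with $\Gamma$.

\begin{proposition}
  \label{prop:test}
  Let $\Omega'_\ell\to\Omega$, $k_\ell\to\infty$ and $\vartheta_\ell\in[0,\pi/2]$. Let $A\subseteq\Gamma$ be compact, $j\geq1$, $W\supseteq T_jA$ open, $N\in\bbN$ and $\eta>0$. For all large $\ell$ there is a real function $v_\ell\in C^\infty(\overline{\Omega'_\ell})$ with $|(\Delta+k_\ell^2)v_\ell|\leq k_\ell^{-N}$ and
  \begin{equation}
    \label{eq:test-crude}
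    \cB_\ell v_\ell\geq1_A-Ck_\ell^{d/2}1_W-k_\ell^{-N},
  \end{equation}
  where $C$ does not depend on $\ell$. If $(j,A)$ is a branch, then instead of \eqref{eq:test-crude} we can achieve
  \begin{equation}
    \label{eq:test-sharp}
    \cB_\ell v_\ell\geq J_j^{1/2}1_A-(1+\eta)1_W-k_\ell^{-N},
  \end{equation}
  in such a way that each regular point has a neighbourhood on which $|v_\ell|+k_\ell^{-1}|\nabla v_\ell|$ is bounded uniformly in $\ell$.
\end{proposition}

\begin{proposition}
  \label{prop:high}
  Let $\Omega$ be smooth and strictly convex, let $\Omega'_\ell\to\Omega$, and let $P$ be a finite set of regular points. Let $\Omega_\ell=\Omega'_\ell\setminus O_\ell$ be smooth domains, where the compact sets $O_\ell$ eventually lie in any given neighbourhood of $P$. The sets $P$ and $O_\ell$ may be empty. Suppose that $\Omega_\ell$ has an exceptional eigenfunction $u_\ell$, with
  \[
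    k_\ell\to\infty\qquad\text{and}\qquad\int_{\partial O_\ell}f_\ell\,dS\to0.
  \]
  Then $\Gamma$ carries an admissible probability measure.
\end{proposition}
\begin{proof}
  Along a subsequence, the measures $m_\ell:=f_\ell\,dS$ on $\partial\Omega'_\ell$ converge weakly to a probability measure $m$ on $\Gamma$. Let $(j,A')$ be a branch and let $W'\supseteq T_jA'$ be open. Insert the corresponding function from \eqref{eq:test-sharp}, with $N=n$, into \eqref{eq:green} on $\Omega_\ell$. The right-hand side tends to zero by \eqref{eq:L1}. So does the integral over $\partial O_\ell$, because $\cB_\ell v_\ell$ is bounded there. Thus
  \[
    \int_{A'}J_j^{1/2}\,dm_\ell\leq(1+\eta)\,m_\ell(W')+o(1)
  \]
  for every $\eta>0$. This gives \eqref{eq:portmanteau}, and so $m$ is admissible.
\end{proof}

Small convex holes carry little of the boundary function, whatever the relation between their size and the wavelength.

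\begin{lemma}
  \label{lem:holes}
  Let $\Omega^*$ be a smooth domain with a hole $\overline{B(p,\eps)}$. Suppose that the rest of $\partial\Omega^*$ has distance at least $r_0\geq2\eps$ from $p$. There is a constant $C$, depending only on $n$ and $r_0$, with the following properties.
  \begin{enumerate}
  \item Every exceptional eigenfunction of $\Omega^*$ with $k\geq1$ satisfies
    \[
      \int_{\partial B(p,\eps)}f\,dS\leq C(\eps+k^{-1})^{d/2}.
    \]
  \item Let $\Omega_\ell\to\Omega^*$, and let $\Sigma_\ell$ be the component of $\partial\Omega_\ell$ that converges to $\partial B(p,\eps)$. If $u_\ell$ is exceptional on $\Omega_\ell$ and $k_\ell\to\infty$, then $\limsup_\ell\int_{\Sigma_\ell}f_\ell\,dS\leq C\eps^{d/2}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $H(r):=r^{1-n/2}H^{(1)}_{n/2-1}(r)$, where $H^{(1)}$ is the Hankel function, so that $H'(r)=-r^{1-n/2}H^{(1)}_{n/2}(r)$. Both $|H|$ and $|H'|$ are decreasing by Nicholson's formula \cite[\S13.73]{Wa}, and both are asymptotic to $\sqrt{2/\pi}\,r^{-d/2}$ as $r\to\infty$. The function $v(x):=H(k|x-p|)$ solves the Helmholtz equation in $\Omega^*$. On the sphere $\cB v$ is a constant, and with all functions evaluated at $k\eps$,
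  \[
    |\cB v|^2=|H|^2\cos^2\vartheta+|H'|^2\sin^2\vartheta-(|H|^2)'\sin\vartheta\cos\vartheta
    \geq c(1+k\eps)^{-d}.
  \]
  On the rest of the boundary $|\cB v|\leq Ck^{-d/2}$. The claim follows from \eqref{eq:green}.

  (ii) For large $\ell$ the surface $\Sigma_\ell$ is strictly convex, so the distance $\varrho$ to it is smooth on its closed exterior. Put
  \[
    v:=e^{ik_\ell\varrho}\sum_{s=0}^nk_\ell^{-s}a_s,\qquad a_0:=\det(I+\varrho S)^{-1/2},
  \]
  where $S$ is the positive definite shape operator of $\Sigma_\ell$ at the nearest point. For $s\geq1$ let $a_s$ solve $2\nabla\varrho\cdot\nabla a_s+a_s\Delta\varrho=i\Delta a_{s-1}$ along the normals, with $a_s=0$ on $\Sigma_\ell$. Then $(\Delta+k_\ell^2)v=O(k_\ell^{-n})$ on $\Omega_\ell$. On $\Sigma_\ell$ we have $\cB_\ell v=e^{-i\vartheta_\ell}+o(1)$, and on the rest of the boundary $|\cB_\ell v|\leq(\eps/r_0)^{d/2}+o(1)$. Now use \eqref{eq:green} and \eqref{eq:L1}.
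\end{proof}

\subsection{Bounded frequencies}
Shrinking holes have no effect on the limiting spectrum, compare \cite{RT}. They do, however, record the sign of an eigenfunction at their centres.

\begin{proposition}
  \label{prop:low}
  Let $\Omega$ be any smooth domain, let $\Omega'_\ell\to\Omega$, let $P\subseteq\Omega$ be finite or empty, and let $\eps_\ell\to0$. Suppose that $u_\ell$ is an exceptional eigenfunction of
  \[
    \Omega_\ell:=\Omega'_\ell\setminus\bigcup_{p\in P}\overline{B(p,\eps_\ell)}
  \]
  and that $(k_\ell)$ is bounded. Then a subsequence of $(u_\ell)$ converges pointwise on $\Omega\setminus P$ to an exceptional eigenfunction $u$ of $\Omega$, and $u\geq0$ on $P$.
\end{proposition}
\begin{proof}
  We pass to subsequences without mention. We may assume that $k_\ell\to k$ and $\alpha_\ell\to\alpha\in[0,\infty]$. We first show that
  \begin{equation}
    \label{eq:second}
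    k^2\geq\lambda_2(\Omega,\alpha)>0.
  \end{equation}
  On the span of $u_\ell$ and the first eigenfunction for $\alpha_\ell$ we have
  \[
    \int_{\Omega_\ell}|\nabla w|^2\,dx+\alpha_\ell\int_{\partial\Omega'_\ell}w^2\,dS\leq k_\ell^2\int_{\Omega_\ell}w^2\,dx,
  \]
  where an infinite coefficient means that the trace vanishes. Take an $L^2$-orthonormal basis of this span. Its two elements extend across the holes with bounded $H^1$-norms: on each annulus $\{\eps_\ell<|x-p|<2\eps_\ell\}$ subtract the mean, apply a rescaled fixed extension operator, and add the mean back. Transport the extensions to $\Omega$ by diffeomorphisms tending to the identity. They converge weakly in $H^1(\Omega)$, and strongly in $L^2(\Omega)$ and $L^2(\partial\Omega)$. The limits are orthonormal, and by lower semicontinuity their span satisfies the same inequality on $\Omega$ with $\alpha$ and $k$. The min-max principle gives \eqref{eq:second}. As $k>0$, it follows that $\vartheta_\ell\to\vartheta$, where $\alpha=k\cot\vartheta$.

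  Let $p\in P$ and apply \eqref{eq:green} with $v=E_{k_\ell}(\cdot-p)$. On the sphere around $p$,
  \[
    \cB_\ell v=k_\ell^{n-2}\bigl(E(k_\ell\eps_\ell)\cos\vartheta_\ell-E'(k_\ell\eps_\ell)\sin\vartheta_\ell\bigr)\to+\infty,
  \]
  while $\cB_\ell v$ stays bounded on the rest of $\partial\Omega_\ell$. Hence the integral of $f_\ell$ over each small sphere tends to zero, and $f_\ell\,dS$ converges weakly to a probability measure $m$ on $\partial\Omega$. Since the sphere around $p$ makes a non-negative contribution to \eqref{eq:green}, we also obtain
  \begin{equation}
    \label{eq:sign}
    \int_{\partial\Omega}\cB E_k(\cdot-p)\,dm\leq0.
  \end{equation}

  Next let $v\in C^\infty(\overline\Omega)$ solve $(\Delta+k^2)v=0$, and extend it smoothly to $\bbR^n$. Then $(\Delta+k_\ell^2)v\to0$ uniformly on $\Omega_\ell$, so \eqref{eq:green} and \eqref{eq:L1} give $\int\cB v\,dm=0$. By the Fredholm alternative, the functions $\cB v$ obtained in this way are exactly the smooth functions orthogonal to the boundary functions of all solutions of \eqref{eq:robin} with $\lambda=k^2$. These boundary functions form a finite dimensional space, so $m=f\,dS$ for one of them. The corresponding solution $u$ is exceptional by \eqref{eq:second}. Finally, \eqref{eq:representation} gives the pointwise convergence and turns \eqref{eq:sign} into $u(p)\geq0$.
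\end{proof}

\section{Non-positivity of the Dirichlet-to-Neumann semigroup}
\label{sec:positivity}
We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Lemma~\ref{lem:reduction} provides exceptional eigenfunctions with $k_\ell\to\infty$. Apply Proposition~\ref{prop:high} with $\Omega_\ell=\Omega$.
\end{proof}

A general draining domain may have points with $J_1=0$, where \eqref{eq:admissible} for $T_1$ says nothing. Passing such a point costs a power of $k$. We can afford this, because the mass on $X$ turns out to decay faster than any power.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
  By Proposition~\ref{prop:construction} and Lemmas~\ref{lem:draining} and~\ref{lem:reduction}, it suffices to show that the exceptional eigenfunctions of a draining domain have bounded frequencies. Suppose instead that $k_\ell\to\infty$, and put $m_\ell:=f_\ell\,dS$. Let $A$ be compact and let $W\supseteq T_jA$ be open. By Proposition~\ref{prop:test}, \eqref{eq:green} and \eqref{eq:L1}, for every $N$ and every $\eta>0$,
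  \begin{align}
    m_\ell(A)                  & \leq Ck_\ell^{d/2}m_\ell(W)+O(k_\ell^{-N}),\label{eq:crude}                                    \\
    \int_AJ_j^{1/2}\,dm_\ell & \leq(1+\eta)\,m_\ell(W)+O(k_\ell^{-N})\qquad\text{if $(j,A)$ is a branch}.\label{eq:sharp}
  \end{align}
  Call a set \emph{negligible} if its $m_\ell$-measure is $O(k_\ell^{-N})$ for every $N$. Let $Z$ be the closed set of points that have no negligible neighbourhood. Compact sets disjoint from $Z$ are negligible. Since $m_\ell(\Gamma)=1$, it follows that $Z\neq\emptyset$.

  The set $X$ is negligible. Otherwise $m_\ell(X)\geq k_\ell^{-N_0}$ along a subsequence, for some $N_0$, and we may assume that the probability measures $m_\ell|_X/m_\ell(X)$ converge weakly. Divide \eqref{eq:sharp} by $m_\ell(X)$, taking $W\subseteq X^\circ$ and $N>N_0$. As in \eqref{eq:portmanteau} we find that the limit is admissible over $X^\circ$, contrary to \ref{D1}.

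  Let $x$ minimise $V$ on $Z$. Then $x\notin X^\circ$, and all compact subsets of $X^\circ\cup\{V<V(x)\}$ are negligible. If (a) of \ref{D2} holds, then $T_1x$ has a negligible neighbourhood, and by \eqref{eq:crude} so does $x$. If (b) holds, choose an open set $W\supseteq T_jA$ with $\overline W\subseteq A^\circ\cup\{V<V(x)\}$. The compact set $\overline W\setminus A^\circ$ is negligible, so \eqref{eq:sharp} gives
  \[
    \Bigl(\min_AJ_j^{1/2}-1-\eta\Bigr)m_\ell(A)\leq O(k_\ell^{-N})
  \]
  for every $N$. For small $\eta$ the bracket is positive, so $A$ is negligible. Both cases contradict $x\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The semigroup is positive for $\lambda<\lamD$ by \cite{AM}. In view of Lemma~\ref{lem:reduction}, we only have to find a non-empty open set of smooth domains without exceptional eigenfunctions. By Proposition~\ref{prop:construction} and Lemma~\ref{lem:draining} there is a strictly convex domain $\Omega$ with no admissible probability measure. By Proposition~\ref{prop:high} its exceptional eigenfunctions have bounded frequencies.

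  \emph{Step 1: the centres of the holes.} Let $p_1,p_2,\dots$ be a dense sequence of regular points. Suppose that for each $\ell$ some exceptional eigenfunction of $\Omega$ is non-negative at $p_1,\dots,p_\ell$. Proposition~\ref{prop:low}, applied without holes, then gives an exceptional eigenfunction that is non-negative on a dense set, and hence on $\Omega$. This is impossible, since it is orthogonal to the positive first eigenfunction. So there is a finite set $P$ of regular points such that every exceptional eigenfunction of $\Omega$ is negative somewhere on $P$. For small $\eps>0$ let
  \[
    \Omega^\eps:=\Omega\setminus\bigcup_{p\in P}\overline{B(p,\eps)}.
  \]

  \emph{Step 2: for small $\eps$ the domain $\Omega^\eps$ has no exceptional eigenfunction.} Otherwise there are $\eps_\ell\to0$ and exceptional eigenfunctions $u_\ell$ of $\Omega^{\eps_\ell}$. If $(k_\ell)$ has a bounded subsequence, then Proposition~\ref{prop:low} contradicts the choice of $P$. So $k_\ell\to\infty$. By Lemma~\ref{lem:holes}(i) the integral of $f_\ell$ over the small spheres tends to zero. Proposition~\ref{prop:high} now contradicts the choice of $\Omega$.

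  \emph{Step 3: for small $\eps$ the same holds in a neighbourhood of $\Omega^\eps$.} Otherwise there are $\eps_\ell\to0$ such that each $\Omega^{\eps_\ell}$ is the limit of a sequence of smooth domains with exceptional eigenfunctions. Fix a large $\ell$. By Step~2 and Proposition~\ref{prop:low}, applied to the limit domain $\Omega^{\eps_\ell}$ with no further holes, the frequencies along that sequence tend to infinity. Hence Lemma~\ref{lem:holes}(ii) applies to each hole. Choosing for every $\ell$ a term far enough along its sequence, we obtain domains $\Omega_\ell=\Omega'_\ell\setminus O_\ell$ and exceptional eigenfunctions $u_\ell$ such that $\Omega'_\ell\to\Omega$, the sets $O_\ell$ shrink to $P$, $k_\ell\to\infty$, and
  \[
    \int_{\partial O_\ell}f_\ell\,dS\leq C\eps_\ell^{d/2}\to0.
  \]
  Once more Proposition~\ref{prop:high} contradicts the choice of $\Omega$.
\end{proof}

\appendix

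\section{Appendix: Gaussian beams}
\label{sec:beams}
Here we prove Proposition~\ref{prop:test}. We omit the index $\ell$ and work on one smooth strictly convex domain. All constants depend only on finitely many derivatives of the boundary, and they are uniform in $\vartheta\in[0,\pi/2]$ and along a convergent sequence of domains.

We use the classical construction of Gaussian beams and their reflections, see \cite{Ra}, in the following form. Let $s$ be arc length on an oriented line and $y\in\bbR^d$ the orthogonal coordinate. A beam along a segment of the line is a function $e^{ik\phi}(a_0+k^{-1}a_1+\dots+k^{-M}a_M)$, cut off to a thin tube. Here $\phi$ and the amplitudes are polynomials in $y$ that solve the eikonal and transport equations to a prescribed order at $y=0$. One has
\begin{equation}
  \label{eq:beam}
  \phi=s+\tfrac12Y'(s)Y(s)^{-1}y\cdot y+O(|y|^3),\qquad
  |a_0(s,0)|=\mathrm{const}\cdot\lvert\det Y(s)\rvert^{-1/2},
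\end{equation}
where $Y$ is a complex Jacobi matrix, $Y''=0$, and $Y'Y^{-1}$ is symmetric with positive definite imaginary part. All other Taylor coefficients solve linear ordinary differential equations in $s$. The beam is determined by the Taylor expansions of its phase and amplitudes on a hypersurface transversal to the line. If the phases of an incident and a reflected beam agree on the boundary to second order, then their pairs $(Y,Y')$ can be taken to be related by the linearised billiard reflection. This is a real symplectic map that preserves $\lvert\det Y\rvert$. Finally, since $|y|^Me^{-ck|y|^2}=O(k^{-M/2})$, an equation that holds to sufficiently high order holds with a uniform error $O(k^{-N})$.

Along the normal trajectory from $z\in\Gamma$ let $Y_1$ and $Y_2$ be the real Jacobi matrices with
\[
  (Y_1,Y_1')(0)=(I,-S),\qquad(Y_2,Y_2')(0)=(0,I),
\]
continued through the reflections, where $S$ is the positive definite shape operator at $z$. The matrix $Y_1$ describes the variation of the trajectory with $z$. At the $j$-th impact we therefore have
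\begin{equation}
  \label{eq:jacobi}
  Y_1=\Pi\,DT_j(z),\qquad\lvert\det Y_1\rvert=J_j(z),
\end{equation}
where $\Pi$ is the orthogonal projection onto the hyperplane perpendicular to the last chord.

\begin{lemma}
  \label{lem:beam}
  Let $j,N\in\bbN$ and $\gamma>0$, and let $Y:=Y_1+i\gamma Y_2$, evaluated at the $j$-th impact. Then $Y$ is invertible, and there are $v_z\in C^\infty(\overline\Omega)$, depending continuously on $z\in\Gamma$, such that the following holds uniformly in $z$ as $k\to\infty$.
  \begin{enumerate}
  \item $(\Delta+k^2)v_z=O(k^{-N})$ on $\Omega$.
  \item $\cB v_z(x)=e^{-k\gamma|x-z|^2/2}+r_z(x)+O(k^{-N})$ on $\Gamma$, where $r_z(x)=0$ if $|x-T_jz|>k^{-2/5}$ and
    \[
      |r_z(x)|\leq(1+o(1))\,\lvert\det Y\rvert^{-1/2}\exp\Bigl(-\frac{k\gamma}2\bigl|Y^{-1}\Pi(x-T_jz)\bigr|^2\Bigr).
    \]
  \item $|v_z(x)|+k^{-1}|\nabla v_z(x)|\leq C\sum_{q=1}^je^{-ck\dist(x,L_q(z))^2}$, where $L_q(z)$ is the line through $T_{q-1}z$ and $T_qz$.
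  \end{enumerate}
\end{lemma}
\begin{proof}
  Conservation of the symplectic form gives $Y^*Y'-(Y')^*Y=2i\gamma I$ along the whole trajectory. Hence $Y$ is invertible everywhere on it, and
  \begin{equation}
    \label{eq:width}
    \impart(Y'Y^{-1})=\gamma(YY^*)^{-1}>0.
  \end{equation}
  We let $v_z$ be a sum of $j$ beams, one for each chord. This gives (i) and (iii). By strict convexity, each beam meets $\Gamma$ only near the two ends of its chord. There
  \[
    \cB(e^{ik\phi}a)=e^{ik\phi}\bigl(ba+k^{-1}(\sin\vartheta)\,\partial_\nu a\bigr),\qquad
    b:=\cos\vartheta+i(\sin\vartheta)\,\partial_\nu\phi.
  \]
  At an end point with angle of incidence $\theta$ we have $\partial_\nu\phi=\pm\cos\theta$, so $\cos\theta\leq|b|\leq1$ for all $\vartheta$. By solving successively for $a_0,a_1,\dots$ on $\Gamma$, we can thus prescribe the expression in brackets to any order at the initial point of a chord.

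  For the first beam we prescribe on $\Gamma$, to high order at $z$, the phase $i\gamma|x-z|^2/2$ and the value $1$ for the bracket. This corresponds to $Y'Y^{-1}=-S+i\gamma I$ and $|a_0|=1$ at $z$. At each of $T_1z,\dots,T_{j-1}z$ we choose the next beam to have, on $\Gamma$ and to high order, the same phase as the previous one and the opposite bracket. The two contributions to $\cB v_z$ then cancel up to $O(k^{-N})$. The two values of $b$ at the point of impact are complex conjugates, so $|a_0|$ is unchanged by the reflection. By \eqref{eq:beam}, $|a_0|=\lvert\det Y\rvert^{-1/2}$ along the whole trajectory.

  What remains is the contribution of the last beam near $T_jz$. At distance more than $k^{-2/5}$ from $T_jz$ it is $O(k^{-N})$. Let $r_z$ be its restriction to the remaining points. There $k|x-T_jz|^3\to0$, so the bound in (ii) follows from \eqref{eq:beam}, \eqref{eq:width} and $|b(T_jz)|\leq1$.
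\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
  Apply Lemma~\ref{lem:beam} with $N+n$ in place of $N$. For a continuous function $a\geq0$ on $\Gamma$ put
  \[
    v:=\Bigl(\frac{k\gamma}{2\pi}\Bigr)^{d/2}\repart\int_\Gamma a(z)\,v_z\,dS(z).
  \]
  For large $k$ we have $|(\Delta+k^2)v|\leq k^{-N}$ and $\cB v\geq\tilde a-R-k^{-N}$, where
  \begin{align*}
    \tilde a(x) & :=\Bigl(\frac{k\gamma}{2\pi}\Bigr)^{d/2}\int_\Gamma a(z)\,e^{-k\gamma|x-z|^2/2}\,dS(z), \\
    R(x)        & :=\Bigl(\frac{k\gamma}{2\pi}\Bigr)^{d/2}\int_\Gamma a(z)\,|r_z(x)|\,dS(z).
  \end{align*}
  Here $\tilde a\geq0$, and $\tilde a\to a$ uniformly as $k\to\infty$. If $T_j(\supp a)\subseteq W$, then $R\leq Ck^{d/2}1_W$ for large $k$. Taking $\gamma=1$ and $a=2$ on $A$ gives \eqref{eq:test-crude}.

  Now let $(j,A)$ be a branch. Choose an open set $U\supseteq A$ that $T_j$ maps diffeomorphically into $W$, and $\varphi\in C_c(U)$ with $1_A\leq\varphi\leq1$. For $\tau\in(0,1)$ let $a:=(1+\tau)\varphi J_j^{1/2}$. Then $\tilde a\geq(1+\tau/2)J_j^{1/2}1_A$ for large $k$, a margin that absorbs the dependence of $J_j$ on $\ell$. For $z\in\supp\varphi$ the matrix $Y_1$ is invertible, and $Y^{-1}Y_1\to I$ uniformly as $\gamma\to0$. Moreover, $\Pi(T_jx-T_jz)=Y_1(x-z)+O(|x-z|^2)$ by \eqref{eq:jacobi}, where $x-z$ is identified with its tangential part. We can therefore fix $\gamma$ so small that, for large $k$,
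  \[
    |r_z(T_jx)|\leq(1+\tau)J_j(z)^{-1/2}e^{-(1-\tau)k\gamma|x-z|^2/2}
    \qquad(z\in\supp\varphi,\ x\in U),
  \]
  and $r_z=0$ outside $T_jU$. Integration over $z$ gives
  \[
    R\leq\bigl((1+\tau)^2(1-\tau)^{-d/2}+o(1)\bigr)1_W.
  \]
  For small $\tau$ this proves \eqref{eq:test-sharp}.

  Finally, let $p$ be a regular point and $q\leq j$. The preimage of $p$ under the map \eqref{eq:chords} is finite, and the map is a diffeomorphism near each of its points. Hence there is $C$ such that, for all $x$ near $p$ and all $t>0$, the set $\{z\in\Gamma\colon\dist(x,L_q(z))\leq t\}$ has surface measure at most $Ct^d$. This bound persists under small perturbations of the domain. It implies that
  \[
    \int_\Gamma e^{-ck\dist(x,L_q(z))^2}\,dS(z)\leq Ck^{-d/2}.
  \]
  By Lemma~\ref{lem:beam}(iii), $|v|+k^{-1}|\nabla v|$ is bounded near $p$.
\end{proof}

\end{document}
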